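# The Schechtman–Varchenko monomorphism from the Casimir operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schechtman and Varchenko wrote down an embedding of the twisted de Rham complex of the punctured line into a Lie algebra chain complex with coefficients in contragredient $\widehat{\mathfrak{sl}}_2$ Verma modules. Their theorem rests on two families of identities, later proved by Slinkin and Varchenko through a long computation. We show that each identity is the eigenvalue equation of the Casimir operator on a single dual basis vector. This gives a short, self-contained proof of the theorem, with the original formulas and no genericity assumption.

## 1. Introduction

**Previous results.** The monomorphism theorem, Theorem 1 below, is Theorem 5.10 of Schechtman and Varchenko [SV]. They reduced it to two families of identities in a contragredient Verma module [SV, Theorem 5.12]. They checked the first member of each family and deferred the general proof.

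The only complete proof I know is due to Slinkin and Varchenko [SlV, Theorems 3.2 and 4.1]. The proof of the identities is the main result of their 26-page paper and occupies its Section 5. They deduce the second family from the first by a diagram automorphism, and they describe the whole verification as "straightforward but rather nontrivial and lengthy".

**What is new.** The theorem is unchanged; the contribution is its proof. We observe that both families of identities have the form
$$Q\xi=q\,\xi,$$
where $Q$ is the "lowering times raising" part of the Casimir operator and $\xi$ is $(fT^{-b}v)^*$ or $(eT^{-b}v)^*$. The scalar $q$ comes from two commutators (Lemma 2). The vector $Q\xi$ comes from three evaluations, on monomials of length $0$, $1$ and $2$ (Lemma 3).

These two lemmas replace all of [SlV, Section 5]. We never compute an action on a general Poincaré–Birkhoff–Witt (PBW) monomial, and we treat the finite points and infinity together. The only outside result used in the proof of Theorem 1 is the PBW theorem.

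**Credit.** Lemma 2 is the classical Casimir identity [K, Chapter 2], which we reprove in a few lines. Using the Casimir or Sugawara operator to obtain recursions in Verma modules is also an old idea. See Bauer and Sochen [BS] for singular vectors, and [ES] for the Arnaudon–Buffenoir–Ragoucy–Roche equation. Section 4 is a condensed form of the reduction in [SV, SlV].

## 2. The theorem

### Modules

Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$, and write $a_i=aT^i$ for $a\in\mathfrak{sl}_2$. The algebra $\widehat{\mathfrak{sl}}_2=\mathfrak{sl}_2[T,T^{-1}]\oplus\mathbb Cc$ has central element $c$ and bracket
$$[a_i,a'_j]=[a,a']_{i+j}+i\operatorname{tr}(aa')\,\delta_{i+j,0}\,c .$$
It has an automorphism $\pi$ and an anti-automorphism $\sigma$, both fixing $c$:
$$\pi:\ e_i\leftrightarrow f_i,\quad h_i\mapsto-h_i;\qquad\qquad \sigma:\ e_i\leftrightarrow f_{-i},\quad h_i\mapsto h_{-i}.$$
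Let $\mathfrak n_-=\mathbb Cf_0\oplus T^{-1}\mathfrak{sl}_2[T^{-1}]$. This subalgebra is generated by $f_0$ and $e_{-1}$.

For $M,k\in\mathbb C$ put $\kappa=k+2$. The Verma module $V=V(M,k-M)$ is generated by a vector $v$ with relations
$$e_0v=f_1v=0,\qquad h_0v=Mv,\qquad cv=kv .$$
It is free of rank one over $U(\mathfrak n_-)$. Let $V[r,d]$ be the span of the monomials in the elements $e_i,h_i,f_i$ of $\mathfrak n_-$, applied to $v$, whose subscripts sum to $-d$ and in which the number of $f$'s minus the number of $e$'s is $r$. On this space $h_0$ acts by $M-2r$.

The contragredient module is $V^*=\bigoplus V[r,d]^*$, with action
$$\langle a\phi,w\rangle=\langle\phi,\sigma(a)w\rangle .$$
As in [SV], we use the PBW basis of $V[r,d]$ ordered as
$$f\cdots f\,h\cdots h\,e\cdots e\,v\quad\text{if } r>0,\qquad\qquad e\cdots e\,h\cdots h\,f\cdots f\,v\quad\text{if } r<0 .$$
A star denotes a vector of the dual basis, and $v^*\in V[0,0]^*$ is dual to $v$.

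To treat both orderings at once, we introduce a *type* $\varepsilon\in\{0,1\}$ and put
$$(x,H,y)=\begin{cases}(f,\,h,\,e),&\varepsilon=0,\\ (e,\,-h,\,f),&\varepsilon=1.\end{cases}$$
In both types $[y,x]=H$ and $[H,x]=-2x$, and $\mathfrak n_-$ has the basis
$$x_{-l}\ \ (l\ge\varepsilon),\qquad H_{-l}\ \ (l\ge1),\qquad y_{-l}\ \ (l\ge1-\varepsilon).\tag{1}$$
The map $\sigma$ exchanges these elements with $y_l$, $H_l$, $x_l$ respectively. Define vectors of $V^*$ by
$$\xi_b=(x_{-b}v)^*\quad(b\ge\varepsilon),\qquad\qquad \zeta_b=2\sum_{\substack{i+j=b\\ i\ge j\ge\varepsilon}}(x_{-i}x_{-j}v)^* .\tag{2}$$
We put $\xi_b=0$ for $b<\varepsilon$, and empty sums are zero.

### The two complexes

Fix distinct $z_1,\dots,z_n\in\mathbb C$, arbitrary $M_1,\dots,M_n\in\mathbb C$, and $k\ne-2$. Put
$$z_{n+1}=\infty,\qquad M_{n+1}=M_1+\dots+M_n-2 .$$
Let $\Omega^p$ be the space of rational $p$-forms in $t$ that are regular on $\mathbb C\setminus\{z_1,\dots,z_n\}$. The twisted de Rham differential $\partial:\Omega^0\to\Omega^1$ is
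$$\partial g=dg-\frac1\kappa\sum_{j=1}^nM_j\,\frac{g\,dt}{t-z_j}.$$

Let $V_m=V(M_m,k-M_m)$, with generator $v_m$, and let $W=V_1^*\otimes\dots\otimes V_{n+1}^*$. The Lie algebra $\mathfrak g=\mathfrak{sl}_2\otimes\Omega^0$ acts on $W$ by the sum of the following operators:

- on the factor $m\le n$, the Laurent expansion in $T=t-z_m$;
- on the factor $n+1$, the image under $\pi$ of the Laurent expansion in $T=1/t$.

The chain complex $C_\bullet(\mathfrak g;W)$ ends with the action map $\mu:\mathfrak g\otimes W\to W$, placed in degrees $-1$ and $0$. The complex $\Omega^\bullet[1]$ is $\partial:\Omega^0\to\Omega^1$, placed in the same degrees.

### The map

Put
$$u_m=\frac1{t-z_m},\quad \varepsilon_m=0\quad(m\le n);\qquad\qquad u_{n+1}=t,\quad\varepsilon_{n+1}=1 .$$
Let $\mathbf 1=v_1^*\otimes\dots\otimes v_{n+1}^*$. Let $\xi_b^m,\zeta_b^m\in W$ be obtained from $\mathbf 1$ by replacing $v_m^*$ with the vectors $\xi_b,\zeta_b\in V_m^*$ of type $\varepsilon_m$.

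By partial fractions, the following formulas define linear maps $\eta^1:\Omega^1\to W$ and $\eta^0:\Omega^0\to\mathfrak g\otimes W$ on bases. For $b\ge0$ and $m\le n$,
$$\eta^1\Big(\frac{dt}{(t-z_m)^{b+1}}\Big)=-\kappa\,\xi_b^m,\qquad\qquad\eta^1(t^b\,dt)=\kappa\,\xi_{b+1}^{n+1}.\tag{3}$$
We set $\eta^0(1)=f\otimes\mathbf 1$, and for $b\ge1$ and $m\le n+1$,
$$\eta^0(u_m^b)=fu_m^b\otimes\mathbf 1-\sum_{l\ge1}hu_m^l\otimes\xi_{b-l}^m-\sum_{l\ge1-\varepsilon_m}eu_m^l\otimes\zeta_{b-l}^m .\tag{4}$$
For $m\le n$, both sums run over $1\le l\le b$. For $m=n+1$, they run over $1\le l\le b-1$ and $0\le l\le b-2$. These are exactly the formulas of [SV, §5.9].

**Theorem 1.** *The maps $\eta^0$ and $\eta^1$ are injective, and $\mu\eta^0=\eta^1\partial$. That is, they define a monomorphism of complexes $\Omega^\bullet[1]\to C_\bullet(\mathfrak g;W)$.*

## 3. The identities

In this section $M$ and $k$ are arbitrary complex numbers. Consider the operator
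$$Q=\sum_{l\ge0}f_{-l}e_l+\frac12\sum_{l\ge1}h_{-l}h_l+\sum_{l\ge1}e_{-l}f_l .$$
On any vector of $V$ or $V^*$, only finitely many terms are nonzero.

**Lemma 2.** *The operator $Q$ acts on $V[r,d]$ and on $V[r,d]^*$ by the scalar*
$$q(r,d)=d\kappa+r(M+1-r).$$

*Proof.* Commuting the three sums with $f_0$ and with $e_{-1}$ gives
$$\begin{aligned}
[Q,f_0]&=\sum_{l\ge0}f_{-l}h_l-\sum_{l\ge1}(f_{-l}h_l+h_{-l}f_l)+\sum_{l\ge1}h_{-l}f_l=f_0h_0,\\
[Q,e_{-1}]&=-\sum_{l\ge0}h_{-l-1}e_l+\sum_{l\ge1}(e_{-l-1}h_l+h_{-l}e_{l-1})+\sum_{l\ge1}e_{-l}(k\delta_{l,1}-h_{l-1})=e_{-1}(k-h_0).
\end{aligned}$$
So if $w\in V[r,d]$ is an eigenvector of $Q$, applying $f_0$ or $e_{-1}$ increases its eigenvalue by, respectively,
$$M-2r=q(r+1,d)-q(r,d),\qquad k-M+2r=q(r-1,d+1)-q(r,d).$$
Now $Qv=0$, and $f_0,e_{-1}$ generate $V$ from $v$. This proves the claim for $V$. Each term of $Q$ is fixed by $\sigma$, so $Q$ on $V^*$ is the transpose of $Q$ on $V$. ∎

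**Lemma 3.** *In either type, for $b\ge\varepsilon$,*
$$y_l\xi_b=\delta_{l,b}\,v^*\ \ (l\ge\varepsilon),\qquad H_l\xi_b=-2\xi_{b-l}\ \ (l\ge1),\qquad x_l\xi_b=-\zeta_{b-l}\ \ (l\ge1-\varepsilon).$$

*Proof.* The $H$'s and $y$'s in (1) span a subalgebra $\mathfrak b\subset\mathfrak n_-$. Let $J=U(\mathfrak n_-)\,\mathfrak b\,v$. By PBW, $J$ is spanned by those ordered monomials $x\cdots x\,H\cdots H\,y\cdots y\,v$ that contain an $H$ or a $y$. Hence $v^*$ and all the functionals (2) vanish on $J$.

The three left-hand sides are the functionals $\xi_b\circ x_{-l}$, $\xi_b\circ H_{-l}$ and $\xi_b\circ y_{-l}$. They also vanish on $J$, because $\mathfrak n_-J\subset J$.

It therefore suffices to compare the two sides on the monomials $x_{-i_1}\cdots x_{-i_p}v$. By $h_0$-weight, both sides vanish unless $p=0$, $1$, $2$ in the first, second and third identity respectively. For $i,j\ge\varepsilon$ we have, modulo $J$,
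$$\begin{aligned}
H_{-l}\,x_{-i}v&\equiv-2x_{-l-i}v,\\
y_{-l}\,x_{-i}x_{-j}v&=H_{-l-i}x_{-j}v+x_{-i}H_{-l-j}v+x_{-i}x_{-j}y_{-l}v\equiv-2x_{-l-i-j}v .
\end{aligned}$$
So the values of the three left-hand sides on $v$, $x_{-i}v$ and $x_{-i}x_{-j}v$ are, respectively,
$$\delta_{l,b},\qquad-2\delta_{i,\,b-l},\qquad-2\delta_{i+j,\,b-l}.$$
By (2), the right-hand sides take the same values. ∎

**Proposition 4.** *Put $q_b=b\kappa+M$ in type $0$, and $q_b=b\kappa-M-2$ in type $1$. Then for all $b\ge\varepsilon$,*
$$q_b\,\xi_b=x_{-b}v^*-\sum_{l\ge1}H_{-l}\,\xi_{b-l}-\sum_{l\ge1-\varepsilon}y_{-l}\,\zeta_{b-l}.\tag{5}$$

*Proof.* The vector $\xi_b$ lies in $V[1,b]^*$ in type $0$ and in $V[-1,b]^*$ in type $1$. By Lemma 2, the left side is $Q\xi_b$. In both types
$$Q=\sum_{l\ge\varepsilon}x_{-l}y_l+\frac12\sum_{l\ge1}H_{-l}H_l+\sum_{l\ge1-\varepsilon}y_{-l}x_l ,$$
so by Lemma 3 the right side is also $Q\xi_b$. ∎

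Types $0$ and $1$ of (5) are parts (a) and (b) of [SV, Theorem 5.12], which is [SlV, Theorem 3.2].

## 4. Proof of Theorem 1

**Injectivity.** Since $\kappa\ne0$, the map $\eta^1$ sends a basis to linearly independent vectors. For $g\in\Omega^0$, pairing the $W$-component of $\eta^0(g)$ with $v_1\otimes\dots\otimes v_{n+1}$ gives $fg\in\mathfrak g$. So $\eta^0$ is injective too.

**The constant function.** In any $V^*$, the vector $v^*$ is killed by $T\mathfrak{sl}_2[T]$, and
$$e_0v^*=0,\qquad h_0v^*=Mv^*,\qquad f_0v^*=M(f_0v)^* .\tag{6}$$
Since $\pi(f_0)=e_0$, we get
$$\mu\eta^0(1)=\sum_{j=1}^nM_j\,\xi_0^j=\eta^1\partial(1).$$

**The other basis functions.** Fix $m\le n+1$ and $b\ge1$, and write $u=u_m$ and $\varepsilon=\varepsilon_m$. Let $I=\{1,\dots,n\}\setminus\{m\}$, and put $s_j=u(z_j)$ for $j\in I$. For the module $V_m$ and the type $\varepsilon$, the scalar in (5) is
$$q_b=b\kappa+M_m\quad(m\le n),\qquad\qquad q_b=b\kappa-\sum_{j=1}^nM_j\quad(m=n+1).$$
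We show that $\mu\eta^0(u^b)$ and $\eta^1\partial(u^b)$ are both equal to
$$q_b\,\xi_b^m+\sum_{j\in I}M_j\Big(s_j^b\,\xi_0^j-\sum_{l\ge1}s_j^l\,\xi_{b-l}^m\Big).\tag{7}$$

*The Lie algebra side.* Apply $\mu$ to (4), one tensor factor at a time.

- On the factor $m$, the elements $fu^l,hu^l,eu^l$ act as $x_{-l},H_{-l},y_{-l}$. By (5), this factor contributes $q_b\xi_b^m$.
- On a factor $j\in I$, the vector is $v_j^*$, and $u$ is regular at $z_j$ with value $s_j$. By (6), this factor contributes the $j$-th summand of (7).
- If $m\le n$, the factor $n+1$ contributes nothing, because all the functions in (4) vanish at infinity.

The total is (7).

*The de Rham side.* For $i\ge\varepsilon$ put $\omega_i=-u^{i-1}du$. This is $u^{i+1}dt$ if $m\le n$, and $-t^{i-1}dt$ if $m=n+1$. In both cases (3) says that $\eta^1(\omega_i)=-\kappa\xi_i^m$.

For $j\in I$, the quotient $(u-s_j)/(t-z_j)$ equals $-s_ju$ if $m\le n$, and equals $1$ if $m=n+1$. Factoring $u^b-s_j^b$ therefore gives
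$$\frac{u^b\,dt}{t-z_j}=\frac{s_j^b\,dt}{t-z_j}-\sum_{l=1-\varepsilon}^{b-\varepsilon}s_j^l\,\omega_{b-l}.$$
Substituting this and $d(u^b)=-b\,\omega_b$ into the definition of $\partial$, we obtain
$$-\kappa\,\partial(u^b)=q_b\,\omega_b+\sum_{j\in I}M_j\Big(\frac{s_j^b\,dt}{t-z_j}-\sum_{l=1}^{b-\varepsilon}s_j^l\,\omega_{b-l}\Big).\tag{8}$$
Here $q_b\omega_b$ collects $b\kappa\,\omega_b$ with the term $j=m$ when $m\le n$, and with the terms $l=0$ when $m=n+1$. Applying $-\kappa^{-1}\eta^1$ to (8) gives (7). This proves Theorem 1. ∎

## 5. Complement: singular vectors

This section is not needed for Theorem 1. For completeness we recover [SV, Theorem 6.2] from (5), following the argument of [SV].

Give $V[r,d]$ the degree $(d+r,d)$, and order degrees coordinatewise. The Shapovalov map $S:V\to V^*$ is the module map with $Sv=v^*$. Its matrix entries in PBW bases are polynomials in $M$ and $k$. By the Kac–Kazhdan determinant formula [KK], $S$ fails to be invertible in degree $\gamma$ exactly on the following *resonance lines*, where $a,l\ge1$ are integers:

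- $M=l-1-(a-1)\kappa$, provided $l(a,a-1)\le\gamma$;
- $M=-l-1+a\kappa$, provided $l(a-1,a)\le\gamma$;
- $\kappa=0$, provided $(1,1)\le\gamma$.

Fix a type and $b\ge\varepsilon$. The degree $\beta$ of $\xi_b$ is $(b+1,b)$ in type $0$ and $(b-1,b)$ in type $1$. The line $q_b=0$ is the resonance line with $l=1$ that first appears in degree $\beta$.

**Corollary 5.** *Let $P$ be a point of the line $q_b=0$ lying on no other resonance line. Then the rational function $S^{-1}(q_b\xi_b)$ of $(M,k)$ is regular at $P$, and its value there is a nonzero singular vector.*

*Proof.* At $P$, the map $S$ is invertible in every degree less than $\beta$. Hence
$$X=x_{-b}v-\sum_{l\ge1}H_{-l}\,S^{-1}\xi_{b-l}-\sum_{l\ge1-\varepsilon}y_{-l}\,S^{-1}\zeta_{b-l}$$
is regular at $P$. By (5) we have $SX=q_b\xi_b$, so $X$ is the function in question.

At $P$ we have $SX=0$, so $S$ kills $e_0X$ and $f_1X$. These vectors have degree less than $\beta$, so they are zero. Finally, $X\equiv x_{-b}v$ modulo $\mathfrak bV$, with $\mathfrak b$ as in Lemma 3. The PBW theorem, with $\mathfrak b$ ordered first, shows that $x_{-b}v\notin\mathfrak bV$. Thus $X\ne0$. ∎

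By (8), the Casimir eigenvalue $q_b$ is also the leading coefficient of $-\kappa\,\partial(u^b)$. Its vanishing therefore produces both the singular vector and the resonance of the de Rham complex.
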